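# Joint Source-Channel Coding of Quantum Sources at Second Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the second-order limit of the fidelity with which a memoryless quantum source can be sent over a noisy channel with free entanglement. The result holds for every finite classical-quantum channel and every Weyl-covariant quantum channel, and it is a variational formula over finitely many bosonic modes. The formula gives a skew-normal law for Pauli channels, erasure channels and classical channels with a single dispersion, and a different closed form for pure-state channels with a single dispersion. Unlike the limit for classical sources, it is not determined by the capacity and dispersion of the channel.

## I. Introduction

By Shannon's separation theorem [1], compression and error correction may be designed independently with no loss in rate. For classical sources, a loss does appear in the term of order $\sqrt n$, where $n$ is the block length. If a source of entropy $H$ and varentropy $V_s$ is sent over a channel of capacity $C$ and dispersion $V$, the error of an optimal joint code follows a Gaussian law of variance $V+CV_s/H$ [2], [3]. Yaguchi and Hayashi [4] treated channels with several dispersions, and Baghali Khanian *et al.* [5] recently extended the theory to channels with quantum outputs. In all these results the source is classical, and the channel enters the $\sqrt n$ term only through its capacity and its extreme dispersions.

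Less is known when the source is quantum. With free entanglement, Datta, Hsieh and Wilde [6, Th. 11] proved that separation is optimal to first order. At second order, the two halves of the problem have been solved separately. For compression, Abdelhadi and Renes [8] closed the gap between the bounds of [7]. For channel coding, the expansion is given in [9] for classical-quantum channels, in [10] for covariant channels with entanglement assistance, and in [11], [12] for arbitrary channels. These results cover a noiseless channel or a maximally mixed source. When both source and channel fluctuate, the second-order term has, to our knowledge, remained open even for a qubit source and a binary symmetric channel.

The difficulty is coherence. Classical joint codes sort the messages into classes by probability and code each class at its own rate [13], [2], [14]. A quantum source is a superposition of such classes, and any record of the class left outside the output lowers the fidelity. Even successful decoding leaves a record, because a class of high rate is decoded only when the channel behaves well.

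In this paper, we find the exact second-order fidelity by proving matching direct and converse bounds. The answer depends on how much of that record the receiver can erase. If the channel outputs commute with their average, nothing can be erased, and the source behaves like the worse of two independent classical sources. If the outputs are pure, the record can be erased completely. Two channels with the same capacity and dispersion can therefore have different limits.

The proofs use several known tools. A partition by probability thresholds, with one class given up, is used for classical sources by Bocharova *et al.* [14], and class-dependent input distributions appear in [4], [5]. Embezzling states [15] hide differences in entanglement between branches, as in the quantum reverse Shannon theorem [16]. Our tests are a variant of Li's [17], applied sequentially as in [18], and the limit rests on the noncommutative central limit theorem [19]. Non-Gaussian second-order laws also arise in the conversion of known pure states [20].

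Section II describes the model and the code. Section III states the main results for classical-quantum channels, Section IV carries them to covariant quantum channels, and Section V lists what remains open.

## II. System Model and Coding Scheme

Logarithms are natural and are taken on the support of an operator. The standard normal distribution function is $\Phi$. The source is a state $\rho>0$ on a finite-dimensional system $S$, with
$$H=-\operatorname{Tr}\rho\log\rho,\qquad V_s=\operatorname{Tr}\rho\log^2\rho-H^2>0 .$$
Let $\psi$ be a purification of $\rho^{\otimes k}$ by a reference $R$ that neither terminal can access.

The channel maps each letter $x$ of a finite alphabet $\mathcal X$ to a state $W_x$ on a finite-dimensional space $B$, which we take to be spanned by the supports of the $W_x$. The support projector of $W_x$ is $E_x$. For a distribution $Q$, put $\sigma_Q=\sum_xQ(x)W_x$ and $I(Q)=\sum_xQ(x)D(W_x\|\sigma_Q)$. We assume $C=\max_QI(Q)>0$ and write $\mathcal P$ for the set of maximizers. Every $P\in\mathcal P$ has the same output $\sigma>0$, and $D(W_x\|\sigma)=C$ on its support [9]. Define
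$$\ell_x=\log W_x-\log\sigma,\qquad V_P=\sum_xP(x)\operatorname{Tr}W_x\ell_x^2-C^2 .$$
A word $\mathbf x\in\mathcal X^n$ produces the product state $W_{\mathbf x}$. We identify its purification with $\Omega_{\mathbf x}=\sqrt{W_{\mathbf x}}$, viewed as a vector for the Hilbert–Schmidt inner product. The receiver acts on this vector from the left and the environment from the right.

In a code, Alice and Bob share an arbitrary finite-dimensional entangled state. Alice measures $S^k$ together with her share and sends the outcome $\mathbf x$. Bob applies a channel to $B^n$ and his share, producing a state $\omega$ on $RS^k$. The fidelity is $F=\langle\psi|\omega|\psi\rangle$, and $F^*(k,n)$ is its supremum over codes. We consider sequences $k=k_n$ with
$$\frac{nC-2kH}{\sqrt n}\to a\in\mathbb R,\qquad\text{and we set}\quad s=\sqrt{2CV_s/H}. \tag{1}$$

Given cut points $u_0<\dots<u_J$, class $j\ge1$ is the spectral subspace on which
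$$u_{j-1}<\frac{-\log\rho^{\otimes k}-kH}{\sqrt{kV_s}}\le u_j .$$
Class $0$ is the rest of the space. Then $\psi=\sum_j\sqrt{p_{j,k}}\,\psi_j$, where the unit vectors $\psi_j$ have orthogonal reference marginals. For $j\ge1$, the central limit theorem gives $p_{j,k}\to p_j=\Phi(u_j)-\Phi(u_{j-1})$. The dimension $d_j$ of class $j$ and the largest eigenvalue $\lambda_j$ of the marginal of $\psi_j$ satisfy
$$d_j^2\le e^{nC+\sqrt n(su_j-a+o(1))},\qquad \lambda_j^2\le e^{-nC-\sqrt n(su_{j-1}-a+o(1))}. \tag{2}$$

Our code is specified by distributions $P_1,\dots,P_m\in\mathcal P$, weights $w_{ij}\ge 0$ with $\sum_iw_{ij}\le1$, projectors $\Pi_{j,\mathbf x}$ on $B^n$, and operators $K_{ij,\mathbf x}$ defined on $B^n$ with $\|K_{ij,\mathbf x}\|^2\le w_{ij}$. All steps are performed coherently.

1. Alice computes the class $j$ and attaches an index $i$ with amplitude $\sqrt{w_{ij}}$. Class $0$ and any unused weight go to a branch $i=0$, which is given up.
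2. In branch $(i,j)$ the terminals use a maximally entangled state of rank $d_j$ and a codebook of $d_j^2$ words, each shared as $\sum_{\mathbf x}\sqrt{P_i^n(\mathbf x)}|\mathbf x\rangle|\mathbf x\rangle$. Alice performs the Bell measurement of teleportation, stores the outcome $\mu$, and sends a copy of codeword $\mu$.
3. Bob tests the codewords in order with the projectors $\Pi_{j,\mathbf x}$ and stores the first accepted index $\hat\mu$, if there is one. He applies the teleportation correction for $\hat\mu$ and places the result in class $j$ of his output. He then applies $K_{ij,\mathbf x}/\sqrt{w_{ij}}$ for the accepted word, dilated to an isometry by a success flag.
4. Alice swaps codeword $\mu$, and Bob codeword $\hat\mu$, into a fixed register. When $\hat\mu=\mu$, the two indices and all unused resources are in a known bipartite pure state $\chi_{ij}$. The terminals reset it to $|00\rangle$ with an embezzling state. Bob finally erases $j$, which is a function of his output.

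After her last operation, Alice sends the register holding $(i,j)$ as a short quantum header. Bob uses it to control his operations.

## III. Second-Order Analysis

We first decompose the fidelity of an arbitrary code by classes. Purify the shared state, the encoder and the decoder. When the source is $\psi_j$ and the word $\mathbf x$ is sent, let $\theta_{j,\mathbf x}$ be the unnormalized state of $R$, Alice's remaining registers and Bob's share. Let $U_{\rm dec}$ be the decoding isometry, and define the operator $A_{j,\mathbf x}=\langle\psi_j|U_{\rm dec}(\theta_{j,\mathbf x}\otimes\cdot)$ on $B^n$. Since the reference marginals of different classes are orthogonal,
$$F=\sum_{\mathbf x}\Big\|\sum_{j=0}^Jp_{j,k}A_{j,\mathbf x}\Omega_{\mathbf x}\Big\|^2 . \tag{3}$$
With $w_{j,\mathbf x}=\|\theta_{j,\mathbf x}\|^2$, we have
$$\|A_{j,\mathbf x}\|^2\le w_{j,\mathbf x},\qquad \sum_{\mathbf x}w_{j,\mathbf x}=1 . \tag{4}$$
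If the channel output is replaced by a fixed state $\tau$, Bob's output is independent of $R$. Its fidelity with $\psi_j$ is then at most $\lambda_j^2$, so
$$\sum_{\mathbf x}\operatorname{Tr}A_{j,\mathbf x}\tau A_{j,\mathbf x}^\dagger\le\lambda_j^2 . \tag{5}$$

The limit of (3) is expressed through the Gaussian limit of Bob's collective observables. For $P\in\mathcal P$ and a family $h=(h_x)$ of Hermitian operators on $B$, put
$$v(h)=\bigoplus_{x:P(x)>0}\sqrt{P(x)}\,\big(h_x-\operatorname{Tr}W_xh_x\big)\sqrt{W_x}.$$
These vectors span, over $\mathbb C$, the finite-dimensional space
$$\mathfrak k_P=\bigoplus_{x:P(x)>0}\{Z:\ Z=ZE_x,\ \operatorname{Tr}\sqrt{W_x}Z=0\}.$$
On the bosonic Fock space over $\mathfrak k_P$, let $\Omega$ be the vacuum and let $\varphi(h)$ be the sum of the creation and annihilation operators of $v(h)$. Let $\mathcal M_P$ be the von Neumann algebra generated by the unitaries $e^{i\varphi(h)}$. The field $L=\varphi(\ell)$ is the limit of the normalized log-likelihood ratio. In the vacuum it is a centered Gaussian variable of variance $V_P$.

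A *column* is a finite column vector of operators in $\mathcal M_P$, regarded as one operator into a direct sum of Fock spaces. An *admissible family* consists of finitely many $P_i\in\mathcal P$ and step functions $u\mapsto K_i(u)$, with values in columns over $\mathcal M_{P_i}$, such that $\sum_i\|K_i(u)\|^2\le1$ for every real $u$. Define
$$\Psi(a)=\sup\ \sum_i\Big\|\int K_i(u)\,\mathbf 1\{L_i\ge su-a\}\,\Omega_i\,d\Phi(u)\Big\|^2, \tag{6}$$
where the supremum runs over admissible families.

**Theorem 1.** *For every source and channel as in Section II and every sequence satisfying (1),*
$$\lim_{n\to\infty}F^*(k_n,n)=\Psi(a).$$

*Proof:* The proof is in Appendix I. ∎

In (6), $u$ is the class, the indicator is the event that this class is decoded, and $K_i(u)$ is Bob's attempt to erase the record of that event. If $\mathcal P$ has one element, stacking the columns shows that a single index $i$ suffices.

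To evaluate (6), we single out two parts of the dispersion. Let $\ell_x^e=\sum_{\lambda>0}E_{x,\lambda}\ell_xE_{x,\lambda}$, where $E_{x,\lambda}$ are the spectral projectors of $W_x$, and put
$$V_P^e=\sum_xP(x)\operatorname{Tr}W_x(\ell^e_x)^2-C^2,\qquad V_P^h=\sum_xP(x)\operatorname{Tr}W_x\ell_x(1-E_x)\ell_x .$$
The first part can be measured by the environment, and the second is hidden from it. Suppose that $V_P,V_P^e,V_P^h$ have the same values $V,V^e,V^h$ for all $P\in\mathcal P$, as happens when $P$ is unique. Let $\Phi_\nu$ be the distribution function of $N(0,\nu)$, with $\Phi_0(t)=\mathbf 1\{t\ge0\}$. For $0\le\nu\le V$, define
$$\Theta(a;\nu)=\mathbb E\Big[\Big(\int\sqrt{\Phi_\nu(a-su+Z)}\,d\Phi(u)\Big)^2\Big],\qquad Z\sim N(0,V-\nu).$$

**Theorem 2.** *Under this assumption,*
$$\Theta(a;V^h)\le\Psi(a)\le\Theta(a;V-V^e). \tag{7}$$
*Moreover, $\Psi(a)=\Theta(a;0)$ if and only if $W_x$ commutes with $\sigma$ for every letter used by some $P\in\mathcal P$. Otherwise $\Psi(a)>\Theta(a;0)$.*

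*Proof:* The proof is in Appendix II. ∎

In the commuting case, which includes classical channels, $V^e=V$ and $V^h=0$. With independent standard normal variables $Z_0,Z_1,Z_2$, we get the skew-normal law
$$\Psi(a)=\Pr\big\{s\max(Z_1,Z_2)\le a+\sqrt V Z_0\big\}. \tag{8}$$
For $V=0$ this is $\Phi(a/s)^2$, in agreement with the compression limit of [8]. For pure outputs, $V^e=0$ and $V^h=V$, so
$$\Psi(a)=\Big(\int\sqrt{\Phi_V(a-su)}\,d\Phi(u)\Big)^2 . \tag{9}$$

In both cases $\Psi$ is continuous and increases strictly from $0$ to $1$. As $F^*$ is nonincreasing in $k$, the largest $k$ with $F^*(k,n)\ge1-\epsilon$ satisfies
$$2kH=nC-\sqrt n\,\Psi^{-1}(1-\epsilon)+o(\sqrt n).$$

The benchmark for separate design is the product of the optimal compression fidelity [8] and the optimal probability of delivering the teleportation message [9]. Optimized over the intermediate rate, it equals
$$\max_u\ \Phi(u)^2\,\Phi_V(a-su). \tag{10}$$
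For $V>0$, this is strictly smaller than $\Theta(a;0)=\mathbb E\,\Phi((a+Z)/s)^2$, and hence strictly smaller than $\Psi(a)$.

### A. Example

Consider the binary channel with pure outputs $\sqrt{1-q}\,|0\rangle\pm\sqrt q\,|1\rangle$. Its capacity is the binary entropy of $q$, and $V=q(1-q)\log^2\frac{1-q}{q}$. The quantity $C+V/C$ equals $\log2$ at $q=1/2$ and diverges as $q\to0$, so it equals $\log 3$ at some $q$ (about $0.205$). The classical ternary erasure channel with erasure probability $1-C/\log3$ then has the same $C$ and the same $V$.

The two channels have identical second-order limits for messages and for classical sources [9], [5]. By Theorem 2, the pure-state channel is strictly better for every quantum source with $V_s>0$ and every $a$. For a source with $s^2=V$ and $a=0$, the values are as follows.

| Scheme | Limiting fidelity |
|---|---|
| Separate design (10), either channel | $4/27$ |
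| Optimal code, erasure channel (8) | $1/3$ |
| Optimal code, pure-state channel (9) | $4/9$ |

## IV. Channels with Quantum Inputs

Let $\mathcal N$ be a quantum channel with input dimension $d$. Suppose that for each of the $d^2$ Weyl operators $U_x$ there is a unitary $U'_x$ with $\mathcal N(U_x\varrho U_x^\dagger)=U_x'\mathcal N(\varrho)U_x'^\dagger$ for all $\varrho$. Codes are defined as before, except that Alice outputs a state on the $n$ channel inputs. For a maximally entangled state $\Gamma$, put
$$W_x=(\mathrm{id}\otimes\mathcal N)\big((1\otimes U_x)\Gamma(1\otimes U_x)^\dagger\big).$$

With free entanglement, $\mathcal N$ and $W$ simulate each other exactly, as observed for Pauli channels in [21]. To simulate $W$, Alice applies $U_x$ to her half of $\Gamma$ and sends it through $\mathcal N$. To simulate $\mathcal N$, she teleports the input $\varrho$ and sends the Bell outcome $x$ through $W$. Bob then holds $U_x^\dagger\varrho U_x$ and $W_x$. He makes a Bell measurement on the former and the first half of the latter, with outcome $y$. Weyl operators commute up to phases, so the second half is left in the state $\mathcal N(U_y^\dagger\varrho U_y)$, which he corrects by covariance.

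Let $\omega=(\mathrm{id}\otimes\mathcal N)(\Gamma)$. The uniform average $\sigma$ of the $W_x$ is the product of the marginals of $\omega$, and every pair $(W_x,\sigma)$ is unitarily equivalent to $(\omega,\sigma)$. Thus the uniform input is optimal and the assumption of Theorem 2 holds. We have proved the following.

**Theorem 3.** *A Weyl-covariant channel $\mathcal N$ has the same $F^*(k,n)$ as $W$. If $C=D(\omega\|\sigma)>0$, Theorems 1 and 2 apply to it, and $V$ is the relative entropy variance of $\omega$ with respect to $\sigma$.*

For a Pauli channel with error distribution $p$, the states $\omega$ and $\sigma$ commute. Hence (8) holds with $C=2\log d-H(p)$ and with $V$ the varentropy of $p$. It also holds for the quantum erasure channel with erasure probability $\epsilon$, where $C=2(1-\epsilon)\log d$ and $V=4\epsilon(1-\epsilon)\log^2d$.

## V. Concluding Remarks

We have found the second-order fidelity of entanglement-assisted source-channel coding for all finite classical-quantum channels and all Weyl-covariant channels. It is attained by coding a superposition of probability classes, and it depends on more than the dispersion.

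Three questions remain. Our converse does not cover quantum-input channels without covariance. Our code uses an embezzling state, and we do not know the limit when only maximally entangled states are shared. Finally, when $V^e+V^h<V$, we have the exact formula (6) and the bounds (7), but no closed form.

## Appendix I: Proof of Theorem 1

We state three lemmas in part A, prove the theorem in part B, and prove the lemmas in parts C to E.

### A. Auxiliary results

Fix $\delta\in(0,1)$ and cut points with $s(u_j-u_{j-1})\le\delta$ and $\sum_{j\ge1}p_j\ge1-\delta$. Sums over $j$ now run from $1$ to $J$, and the constants in $O(\delta^{1/4})$ depend only on $s$.

Let $\beta_j$ be the supremum of $\Pr\{|Z-(su_j-a)|\le8\delta\}$ over centered Gaussian variables $Z$ of any variance. A centered Gaussian density is at most $1/|y|$ at $y$. Hence $\beta_j\le16\sqrt\delta$ unless $|su_j-a|<\sqrt\delta+8\delta$, and the exceptional cells have total weight $O(\sqrt\delta)$. Therefore
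$$\sum_jp_j\big(\sqrt\delta+\sqrt{\beta_j}\big)=O(\delta^{1/4}). \tag{11}$$

Suppose that an admissible family takes constant values $K_{ij}$ on the cells $(u_{j-1},u_j]$, and that $|t_j-(su_j-a)|\le4\delta$. For $u$ in cell $j$, the vectors $\mathbf 1\{L\ge su-a\}\Omega$ and $\mathbf 1\{L\ge t_j\}\Omega$ are within $\sqrt{\beta_j}$ of each other. By Minkowski's inequality and (11), the square root of the objective in (6) differs by $O(\delta^{1/4})$ from
$$\Big(\sum_i\Big\|\sum_jp_jK_{ij}\mathbf 1\{L_i\ge t_j\}\Omega_i\Big\|^2\Big)^{1/2}. \tag{12}$$

For $\mathbf x\in\mathcal X^n$, let $\varphi_{\mathbf x}(h)=n^{-1/2}\sum_{l=1}^n(h_{x_l}-\operatorname{Tr}W_{x_l}h_{x_l})$, where the $l$-th term acts on the $l$-th output.

**Lemma 1.** *Let $\mathbf x=\mathbf x_n$ be a sequence of words whose types tend to $P\in\mathcal P$. There is a linear notion of convergence $\xi_n\to\xi$, from Hilbert–Schmidt vectors to Fock vectors, under which inner products converge, $\Omega_{\mathbf x}\to\Omega$, and the following hold.*

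*(a) Let $h_n\to h$, and let $f$ be bounded and continuous except at finitely many nonzero points. If $\xi_n\to\xi$, then $f(\varphi_{\mathbf x}(h_n))\xi_n\to f(\varphi(h))\xi$.*

*(b) Let $A_{j,n}$ be operators defined on $B^n$ with $\limsup_n\|A_{j,n}\|^2\le w_j$. There are a subsequence and columns $K_j$ with $\|K_j\|^2\le w_j$ such that $\|\sum_jp_jA_{j,n}\xi_{j,n}\|\to\|\sum_jp_jK_j\xi_j\|$ whenever $\xi_{j,n}\to\xi_j$.*

*(c) Given columns $K_j$, vectors $\xi_j$ and $\eta>0$, one can assign to every word operators $K_{j,\mathbf x}$ with $\|K_{j,\mathbf x}\|\le\|K_j\|$ such that, along any such sequence of words, $\xi_{j,n}\to\xi_j$ implies*
$$\liminf_n\Big\|\sum_jp_jK_{j,\mathbf x}\xi_{j,n}\Big\|\ge\Big\|\sum_jp_jK_j\xi_j\Big\|-\eta .$$

We next build finite versions of the indicator in (6). Let $\mathbf x$ have type $Q$ and let $\tau>0$ be a state on $B$. Put
$$D=\sum_xQ(x)D(W_x\|\tau),\qquad X=\varphi_{\mathbf x}(\log W),\qquad Y=\varphi_{\mathbf x}(\log\tau).$$
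Fix an integer $N\ge1$ with $(N\delta)^2\ge\delta^{-1}\max_x\operatorname{Tr}W_x\log^2W_x$. For integers $|\alpha|\le N$, let $\Lambda_\alpha$ project onto the part of the support of $W_{\mathbf x}$ where $X\in(\alpha\delta-\delta/2,\alpha\delta+\delta/2]$, and let $\Lambda=\sum_\alpha\Lambda_\alpha$. Chebyshev's inequality gives $\|(1-\Lambda)\Omega_{\mathbf x}\|^2\le\delta$. With the ramp $r(y)=\min\{1,\max\{0,y/\delta\}\}$, define
$$T(t)=\sum_\alpha r(Y-\alpha\delta+t)\Lambda_\alpha .$$
Let $\Pi(t)$ project onto the sum of the ranges of the operators $(1-r(Y-\alpha\delta+t))\Lambda_\alpha$.

**Lemma 2.** *For every real $t$,*
$$T(t)W_{\mathbf x}T(t)^\dagger\le(2N+1)\,e^{nD+\sqrt n(t+\delta/2)}\,\tau^{\otimes n}, \tag{13}$$
$$\operatorname{Tr}\Pi(t)\tau^{\otimes n}\le(2N+1)\,e^{-nD-\sqrt n(t-3\delta/2)}. \tag{14}$$
*Suppose that the types tend to $P\in\mathcal P$, that $\tau\to\sigma$ and that $t_n\to t$. Then $\Lambda\Omega_{\mathbf x}\to\Lambda_\infty\Omega$ and $T(t_n)\Omega_{\mathbf x}\to T_\infty(t)\Omega$, where the limit operators lie in $\mathcal M_P$ and commute with each other and with $L$. The operator $\Lambda_\infty$ is a projector, $\|(1-\Lambda_\infty)\Omega\|^2\le\delta$, and $0\le T_\infty(t)\le\Lambda_\infty$. On the range of $\Lambda_\infty$, the operator $T_\infty(t)$ is $1$ where $L\le t-2\delta$ and $0$ where $L\ge t+2\delta$. Finally,*
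$$\limsup_n\big\|\Pi(t)\Omega_{\mathbf x}-(\Lambda-T(t))\Omega_{\mathbf x}\big\|\le\sqrt\delta+\Pr\{|L-t|\le5\delta\}^{1/2}. \tag{15}$$

**Lemma 3.** *Suppose that the header is delivered without error and that $d_j^2\operatorname{Tr}\Pi_{j,\mathbf x}\sigma^{\otimes n}\le\eta$ for all $j$ and all possible codewords, where $\eta>0$. With a large enough embezzling state, the code of Section II satisfies*
$$\sqrt F\ge\Big(\sum_i\mathbb E_{\mathbf x\sim P_i^n}\Big\|\sum_jp_{j,k}K_{ij,\mathbf x}\Pi_{j,\mathbf x}\Omega_{\mathbf x}\Big\|^2\Big)^{1/2}-2\sqrt\eta .$$

### B. Proof of Theorem 1

*Converse.* For a word of type $Q$, take $\tau=(1-1/n)\sigma_Q+\sigma/n$. Operator monotonicity of the logarithm gives $D\le I(Q)+2/n\le C+2/n$ for $n\ge2$. Put
$$t_j=su_{j-1}-a-\delta,\qquad T_{j,\mathbf x}=T\big(t_j+\sqrt n(C-D)\big).$$
Apply (13), then (5) once for each type, and then (2). This gives, uniformly over codes,
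$$\sum_{\mathbf x}\|A_{j,\mathbf x}T_{j,\mathbf x}\Omega_{\mathbf x}\|^2\le(n+1)^{|\mathcal X|}(2N+1)\,e^{-\sqrt n(\delta/2+o(1))}\to0 .$$

For $w\in[0,\infty)^J$, let $|w|=\sum_jp_jw_j$ and define
$$f(\mathbf x,w)=\sup_{\|A_j\|^2\le w_j}\Big\|\sum_jp_jA_j(1-T_{j,\mathbf x})\Omega_{\mathbf x}\Big\|,$$
$$g(P,w)=\sup_{\|K_j\|^2\le w_j}\Big\|\sum_jp_jK_j\mathbf 1\{L\ge t_j-2\delta\}\Omega\Big\|,$$
where the $K_j$ are columns over $\mathcal M_P$. Class $0$ contributes at most $\delta+o(1)$ to $\sqrt F$. With $w_{\mathbf x}=(w_{j,\mathbf x})_j$, equations (3) and (4) and Minkowski's inequality yield
$$\sqrt F\le\Big(\sum_{\mathbf x}f(\mathbf x,w_{\mathbf x})^2\Big)^{1/2}+\delta+o(1). \tag{16}$$

We claim that, for all large $n$, every pair $(\mathbf x,w)$ admits some $P\in\mathcal P$ with
$$f(\mathbf x,w)\le g(P,w)+2\sqrt{\delta|w|}. \tag{17}$$
Suppose that (17) fails for infinitely many $n$. Both sides scale as $\sqrt{|w|}$, so we may take $|w_n|=1$. Pass to a subsequence on which $w_n\to w$, the types tend to some $P$, and $\sqrt n(C-D)\to b\in[0,\infty]$.

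First let $b=\infty$. If $P\in\mathcal P$, then $\tau\to\sigma$ and the variance of $Y$ is bounded. If $P\notin\mathcal P$, that variance is $O(\log^2n)$, while $\sqrt n(C-D)$ is of order $\sqrt n$. In both cases, Chebyshev's inequality gives
$$\big\|\big(1-r(Y-\alpha\delta+t_j+\sqrt n(C-D))\big)\Omega_{\mathbf x}\big\|\to0 .$$
Since $\Lambda_\alpha\Omega_{\mathbf x}=\Omega_{\mathbf x}\Lambda_\alpha$, it follows that $\|(\Lambda-T_{j,\mathbf x})\Omega_{\mathbf x}\|\to0$. Thus $\limsup f\le\sqrt\delta$, a contradiction.

Now let $b<\infty$. Then $P\in\mathcal P$ and $\tau\to\sigma$. By Lemma 2, $(1-T_{j,\mathbf x})\Omega_{\mathbf x}$ converges to $(1-T_\infty(t_j+b))\Omega$, which is within $\sqrt\delta$ of
$$\big(1-T_\infty(t_j+b)\big)\,\mathbf 1\{L\ge t_j-2\delta\}\,\Omega .$$
Apply Lemma 1(b) to operators that nearly attain $f$, and absorb the contraction $1-T_\infty(t_j+b)$ into $K_j$. Along a further subsequence, $\limsup f\le g(P,w)+\sqrt\delta$. Rescaling the $K_j$ shows that $g(P,w)$ is continuous in $w$, so this is again a contradiction. The claim follows.

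Insert (17) in (16), and note that $\sum_{\mathbf x}|w_{\mathbf x}|\le1$. By (4), the columns in the terms $g(P_{\mathbf x},w_{\mathbf x})$ form an admissible family indexed by $\mathbf x$, once they are set to zero outside the cells. By (12),
$$\limsup_n\sqrt{F^*(k_n,n)}\le\sqrt{\Psi(a)}+O(\delta^{1/4}).$$

*Direct part.* Fix an admissible family, and choose the cut points so that it takes constant values $K_{ij}$ on the cells. Put $w_{ij}=\|K_{ij}\|^2$, $\tau=\sigma$, $t_j=su_j-a+2\delta$ and $\Pi_{j,\mathbf x}=\Pi(t_j)$. Every possible codeword has $D=C$. By (2) and (14), the hypothesis of Lemma 3 holds with $\eta\to0$.

For each $i$, obtain $K_{ij,\mathbf x}$ from Lemma 1(c), using the vectors $\xi_j=(\Lambda_\infty-T_\infty(t_j))\Omega$ and tolerance $\delta/\sqrt m$. By Lemma 2, $\xi_j$ is within $\sqrt\delta+\sqrt{\beta_j}$ of $\mathbf 1\{L\ge t_j\}\Omega$, and the right side of (15) is at most $\sqrt\delta+\sqrt{\beta_j}$. The types of an i.i.d. sequence drawn from $P_i$ tend to $P_i$ almost surely. Hence, almost surely,
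$$\liminf_n\Big\|\sum_jp_{j,k}K_{ij,\mathbf x}\Pi_{j,\mathbf x}\Omega_{\mathbf x}\Big\|\ge\Big\|\sum_jp_jK_{ij}\mathbf 1\{L_i\ge t_j\}\Omega_i\Big\|-e_i,$$
where
$$e_i=\frac{\delta}{\sqrt m}+2\sum_jp_j\sqrt{w_{ij}}\,\big(\sqrt\delta+\sqrt{\beta_j}\big).$$
By (11), $(\sum_ie_i^2)^{1/2}=O(\delta^{1/4})$. Fatou's lemma, Lemma 3 and (12) show that $\liminf\sqrt F$ is at least the square root of the objective in (6), less $O(\delta^{1/4})$.

The header has fixed dimension and $C>0$. It can therefore be teleported over $\lceil n^{1/4}\rceil$ channel uses with vanishing error in diamond norm. Reserving these uses does not change the limit in (1). Letting $\delta\to0$ in both parts, and taking the supremum over admissible families, proves the theorem. ∎

### C. Proof of Lemma 1

We work in the Hilbert–Schmidt space of operators $Z$ with $Z=Z(E_{x_1}\otimes\dots\otimes E_{x_n})$. For Hermitian $e_x=E_xe_xE_x$, define $\varphi'_{\mathbf x}(e)$ like $\varphi_{\mathbf x}(e)$, but acting from the right. Let $\varphi'(e)$ be the field of the vector
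$$v'(e)=\bigoplus_x\sqrt{P(x)}\,\sqrt{W_x}\,(e_x-\operatorname{Tr}W_xe_x).$$

Take finitely many fields of either kind, with vectors $v_1,\dots,v_q$. Expanding to second order at each position, with remainder $O(n^{-3/2})$, shows that the expectation in $\Omega_{\mathbf x}$ of the product of their exponentials $e^{i\varphi}$ tends to
$$\exp\Big(-\tfrac12\sum_l\|v_l\|^2-\sum_{l<l'}\langle v_l,v_{l'}\rangle\Big). \tag{18}$$
This is the corresponding vacuum expectation. The same holds when $h$ is replaced by $h_n\to h$.

Call a linear combination $\mathfrak p$ of such products a polynomial, and let $\mathfrak p_n$ be its finite version. The vectors $\mathfrak p\Omega$ are dense because the $v(h)$ span $\mathfrak k_P$. We write $\xi_n\to\xi$ if, for every $\eta>0$, some polynomial satisfies
$$\|\xi-\mathfrak p\Omega\|<\eta\qquad\text{and}\qquad\limsup_n\|\xi_n-\mathfrak p_n\Omega_{\mathbf x}\|<\eta .$$
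By (18), inner products converge, every Fock vector is a limit, and $\xi_n\to\xi$ implies $\mathfrak p_n\xi_n\to\mathfrak p\xi$.

*(a)* By Lévy's theorem, the spectral measure of $\varphi_{\mathbf x}(h_n)$ in $\xi_n$ converges weakly to that of $\varphi(h)$ in $\xi$. The limit has no atom away from $0$, since a nonzero field has no eigenvalues. Approximate $f$ by a trigonometric polynomial in $L^2$ of the limit measure. By weak convergence, the $L^2$ errors for finite $n$ converge to the error in the limit. This proves (a).

*(b)* Let $G_{jj',n}=A_{j,n}^\dagger A_{j',n}$. A diagonal argument gives a subsequence and bounded operators $G_{jj'}$ such that $\langle\xi_n,G_{jj',n}\zeta_n\rangle\to\langle\xi,G_{jj'}\zeta\rangle$ for all convergent sequences. The block matrix $G$ is positive, and $\|G_{jj}\|\le w_j$. Left and right multiplications commute, so each $G_{jj'}$ commutes with every $e^{i\varphi'(e)}$.

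We now use Araki's duality theorem [22]: the commutant of the exponentiated fields of a real subspace $\mathcal K$ is generated by those of
$$\{v:\ \operatorname{Im}\langle v,v'\rangle=0\text{ for all }v'\in\mathcal K\}.$$
Here $\operatorname{Im}\langle v(h),v'(e)\rangle=0$ for all $h,e$. If $\dim B=d$ and $W_x$ has rank $q$, the letter $x$ contributes real dimension $2dq-q^2-1$ to $\{v(h)\}$ and $q^2-1$ to $\{v'(e)\}$. These add up to $2(dq-1)$, its contribution to the real dimension of $\mathfrak k_P$. The two subspaces are therefore symplectic complements, and $G_{jj'}\in\mathcal M_P$. Take $K_j$ to be the $j$-th column of $G^{1/2}$.

*(c)* Apply Kaplansky's density theorem to matrices over $\mathcal M_P$. It gives columns $\mathfrak p_j$ of polynomials in the left fields with $\|\mathfrak p_j\|\le\|K_j\|$ and $\|(\mathfrak p_j-K_j)\xi_j\|\le\eta$. If $K_j=0$, set $K_{j,\mathbf x}=0$. Otherwise put
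$$K_{j,\mathbf x}=\mathfrak p_{j,n}\,\gamma(\mathfrak p_{j,n}^\dagger\mathfrak p_{j,n}),\qquad\gamma(y)=\min\{1,\|K_j\|/\sqrt y\}.$$
Then $\|K_{j,\mathbf x}\|\le\|K_j\|$. The $\mathfrak p_{j,n}$ are uniformly bounded, $\gamma$ is a uniform limit of polynomials on bounded intervals, and $\gamma(\mathfrak p_j^\dagger\mathfrak p_j)=1$. Hence $K_{j,\mathbf x}\xi_{j,n}\to\mathfrak p_j\xi_j$, which proves (c). ∎

### D. Proof of Lemma 2

Let $m_W=\operatorname{Tr}W_{\mathbf x}\log W_{\mathbf x}$ and $m_\tau=\operatorname{Tr}W_{\mathbf x}\log\tau^{\otimes n}$, so that $m_W-m_\tau=nD$. We have
$$\Lambda_\alpha W_{\mathbf x}\Lambda_\alpha\le e^{m_W+\sqrt n(\alpha\delta+\delta/2)},\qquad r(Y-\alpha\delta+t)^2\le e^{-m_\tau-\sqrt n(\alpha\delta-t)}\,\tau^{\otimes n}.$$
Since $\Lambda_\alpha W_{\mathbf x}\Lambda_{\alpha'}=0$ for $\alpha\ne\alpha'$, these bounds give (13).

The range of $(1-r(Y-\alpha\delta+t))\Lambda_\alpha$ lies in the spectral subspace $\{Y<\alpha\delta-t+\delta\}$, and these subspaces increase with $\alpha$. Build an orthonormal basis of the range of $\Pi(t)$ in order of increasing $\alpha$. Stage $\alpha$ adds at most
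$$\operatorname{rank}\Lambda_\alpha\le e^{-m_W-\sqrt n(\alpha\delta-\delta/2)}$$
vectors. Each has expectation at most $e^{m_\tau+\sqrt n(\alpha\delta-t+\delta)}$ under $\tau^{\otimes n}$. This gives (14).

The fields $X_\infty=\varphi(\log W)$ and $Y_\infty=\varphi(\log\sigma)$ commute, because $\operatorname{Tr}W_x\log W_x\log\sigma$ is real. Their difference is $L$. Lemma 1(a) gives the stated convergence, with
$$T_\infty(t)=\sum_\alpha r(Y_\infty-\alpha\delta+t)\,\mathbf 1\{\alpha\delta-\delta/2<X_\infty\le\alpha\delta+\delta/2\},$$
and with $\Lambda_\infty$ the sum of the indicators. The listed properties follow from this formula.

For (15), write
$$\Omega_{\mathbf x}=T(t-3\delta)\Omega_{\mathbf x}+[T(t)-T(t-3\delta)]\Omega_{\mathbf x}+[\Lambda-T(t)]\Omega_{\mathbf x}+(1-\Lambda)\Omega_{\mathbf x}.$$
By (13) and (14), $\Pi(t)$ maps the first term to a vector of squared norm at most $(2N+1)^2e^{-\delta\sqrt n}$. The second term has limiting squared norm at most $\Pr\{|L-t|\le5\delta\}$. The third is fixed by $\Pi(t)$, and the fourth has norm at most $\sqrt\delta$. ∎

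### E. Proof of Lemma 3

For projectors $\Pi_1,\dots,\Pi_q$ and a vector $\xi$,
$$\|\xi-(1-\Pi_q)\cdots(1-\Pi_1)\xi\|^2\le\sum_l\|\Pi_l\xi\|^2 . \tag{19}$$
This follows by induction from the orthogonal decomposition $\xi-(1-\Pi)\zeta=\Pi\xi+(1-\Pi)(\xi-\zeta)$.

Run branch $(i,j)$, with $w_{ij}>0$, on the source $\psi_j$. Different values of $\mu$ and different codebooks give orthogonal states, since Alice stores them. In the component $\hat\mu=\mu$, the channel output has been acted on by $\Pi_\mu(1-\Pi_{\mu-1})\cdots(1-\Pi_1)$, where $\Pi_l$ is the test of codeword $l$. The codewords are independent and have average output $\sigma^{\otimes n}$. By (19), replacing this product by $\Pi_\mu$ changes the component by at most $\sqrt\eta$ in norm.

After this replacement, and just before the reset, the part with a successful flag is $\psi_j\otimes\chi_{ij}\otimes\zeta_{ij}/\sqrt{w_{ij}}$, where
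$$\zeta_{ij}=\sum_{\mathbf x}\sqrt{P_i^n(\mathbf x)}\,|\mathbf x\rangle^{\otimes3}\otimes K_{ij,\mathbf x}\Pi_{j,\mathbf x}\Omega_{\mathbf x}.$$
The three copies of $\mathbf x$ belong to Alice, Bob and the environment. By [15], there is a bipartite state $\kappa$ such that, for each of the finitely many $\chi_{ij}$, local unitaries take $\chi_{ij}\otimes\kappa$ to within $\sqrt\eta$ of $|00\rangle\otimes\kappa$.

Let $\zeta_i=\sum_jp_{j,k}\zeta_{ij}$ and $\Delta^2=\sum_i\|\zeta_i\|^2$, and assume $\Delta>0$. Then $\sqrt F$ is at least the modulus of the overlap of the final state with the unit vector
$$\psi\otimes\Delta^{-1}\sum_{i\ge1}|i\rangle\zeta_i\otimes|00\rangle\otimes\kappa,$$
taken with a successful flag and with $j$ erased.

The reference marginals are orthogonal. Branch $(i,j)$ therefore contributes $p_{j,k}\sqrt{w_{ij}}/\Delta$ times the overlap of its own final state with $\psi_j\otimes\zeta_i\otimes|00\rangle\otimes\kappa$. Undoing the reset takes the latter vector to within $\sqrt\eta\|\zeta_i\|$ of $\psi_j\otimes\zeta_i\otimes\chi_{ij}\otimes\kappa$, which lies in the subspace $\hat\mu=\mu$. That overlap thus equals $\langle\zeta_i,\zeta_{ij}\rangle/\sqrt{w_{ij}}$ up to an error of $2\sqrt\eta\|\zeta_i\|$. Summing over branches and using $\sum_i\sqrt{w_{ij}}\|\zeta_i\|\le\Delta$ gives $\sqrt F\ge\Delta-2\sqrt\eta$. ∎

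## Appendix II: Proof of Theorem 2

Write $\mathbf 1_u=\mathbf 1\{L\ge su-a\}$.

*Upper bound.* The operator $\ell^e_x$ commutes with $W_x$ and lives on its support, so $v(\ell^e)=v'(\ell^e)$. Hence $Z=\varphi(\ell^e)$ commutes with all of $\mathcal M_P$. The vectors $v(\ell^e)$ and $v(\ell-\ell^e)$ are orthogonal. Thus $Z$ and $L-Z$ are independent in the vacuum, with variances $V^e$ and $V-V^e$.

Let $G_u=\Phi_{V-V^e}(a-su+Z)$, the conditional expectation of $\mathbf 1_u$ given $Z$. For $\eta>0$, put $y=((G_{u'}+\eta)/(G_u+\eta))^{1/4}$. Since $y$ commutes with $\mathcal M_P$,
$$|\langle K(u)\mathbf 1_u\Omega,\,K(u')\mathbf 1_{u'}\Omega\rangle|\le\|K(u)\|\,\|K(u')\|\,\|y\mathbf 1_u\Omega\|\,\|y^{-1}\mathbf 1_{u'}\Omega\| .$$
The product of the last two norms is at most $\mathbb E\sqrt{(G_u+\eta)(G_{u'}+\eta)}$. Let $\eta\to0$, use $\sum_i\|K_i(u)\|\|K_i(u')\|\le1$, and integrate over $u$ and $u'$. This gives $\Psi(a)\le\Theta(a;V-V^e)$.

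*Lower bound.* The choice $K(u)=1$ gives $\Theta(a;0)$, which settles the case $V^h=0$. Otherwise let
$$z=\bigoplus_x\sqrt{P(x)}\,(1-E_x)\ell_x\sqrt{W_x},$$
so that $\|z\|^2=V^h$. For every complex $c$ we have $cz=v(h)$, with $h_x=c(1-E_x)\ell_xE_x+\bar cE_x\ell_x(1-E_x)$. The Fock space therefore splits as the mode of $z$ tensored with the remaining modes, and $\mathcal M_P$ contains all bounded operators on the first factor. Since $v(\ell)-z$ is orthogonal to $z$, we have $L=L_1+L_2$, with $L_1$ and $L_2$ acting on the two factors. Their variances are $V^h$ and $V-V^h$.

Let $\Omega^{(1)}$ be the vacuum of the first factor, and put
$$K(u)=|\Omega^{(1)}\rangle\langle\Omega^{(1)}|\;\mathbf 1_u\;\Phi_{V^h}(a-su+L_2)^{-1/2}.$$
For each value of $L_2$ this is a rank-one operator of norm one, so $K(u)$ is a contraction in $\mathcal M_P$. For $u'\le u$,
$$K(u)\mathbf 1_{u'}\Omega=\Phi_{V^h}(a-su+L_2)^{1/2}\,\Omega .$$
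Use $K(u_j)$ on the cell $(u_{j-1},u_j]$ and zero outside the cells. As the cells become finer and fill the line, dominated convergence gives $\Psi(a)\ge\Theta(a;V^h)$.

*The equality case.* If every letter used commutes with $\sigma$, then $V^e=V$, and (7) gives $\Psi(a)=\Theta(a;0)$.

Otherwise take a $P\in\mathcal P$ that uses a noncommuting letter. Put $h_x=i[W_x,\ell_x]$ and $M=\varphi(h)$. Then
$$c:=2\operatorname{Im}\langle v(\ell),v(h)\rangle=-\sum_xP(x)\operatorname{Tr}h_x^2\ne0 .$$
In particular $V>0$, and $e^{i\theta M}Le^{-i\theta M}=L+c\theta$.

Choose $K(u)=1$ for $u\le0$ and $K(u)=e^{i\theta M}$ for $u>0$. Define the Lipschitz functions
$$f(y)=\min\{\Phi((y+a)/s),1/2\},\qquad g(y)=\Phi((y+a)/s)-f(y).$$
The objective in (6) equals
$$\mathbb Ef(L)^2+\mathbb Eg(L)^2+2\operatorname{Re}\big\langle\Omega,\,f(L)\,g(L+c\theta)\,e^{i\theta M}\Omega\big\rangle,$$
which is $\Theta(a;0)$ at $\theta=0$.

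We have $M\Omega=v(h)$, and Gaussian integration by parts shows that the one-particle component of $(fg)(L)\Omega$ is $\mathbb E[(fg)'(L)]\,v(\ell)$. The derivative of the objective at $\theta=0$ is therefore
$$2c\,\mathbb E[(fg')(L)]-c\,\mathbb E[(fg)'(L)]=\tfrac c2\,\mathbb E\,g'(L)\ne0,$$
where we used $f=1/2$ on the support of $g$. A small $\theta$ of the appropriate sign gives $\Psi(a)>\Theta(a;0)$. ∎
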